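\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ep}{\epsilon}
\newcommand{\lb}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}[1]{\widehat{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\spn}{\operatorname{Span}}

\begin{document}
\title[Idempotents without symmetry]{Idempotents without symmetry in the commutative nonassociative algebra of quartic couplings}
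\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop renormalization group fixed points of $N$ real scalar fields in dimension $4-\ep$ are the idempotents of an orthogonally invariant commutative multiplication on quartic forms. Rychkov and Stergiou asked whether, for $N\geq 2$, a fully interacting fixed point can have no symmetry other than the change of sign of all the fields. It is shown that it can. For infinitely many $N$ there are at least $2^{N-o(N)}$ inequivalent such fixed points. They are nondegenerate modulo rotations, so they persist to all orders in $\ep$. They are obtained from equiangular tight frames.

It is also shown that no fixed number of loops suffices to isolate the fixed points. For every $L$ there is a finite $N$ for which the $L$-loop beta function vanishes on a circle of real couplings that meets each orbit of the orthogonal group in a finite set.
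\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $(\V,h)$ be an $N$-dimensional Euclidean vector space and let $S^{4}\V$ be the space of completely symmetric $4$-tensors, regarded also as quartic forms on $\V$. The formula
\begin{align}\label{product}
(P\ast Q)_{ijkl}=P_{(ij}{}^{pq}Q_{kl)pq}
\end{align}
defines a commutative, nonassociative multiplication on $S^{4}\V$ on which $O(N)$ acts by automorphisms. An element of $S^{4}\V$ is the coupling of a theory of $N$ real scalar fields with quartic potential. After a constant rescaling of the coupling, the beta function of this theory in dimension $4-\ep$ has the form
\begin{align}\label{beta}
\beta(P)=-\ep P+P\ast P+\sum_{\ell\geq 2}\beta_{\ell}(P),
\end{align}
where the $\ell$-loop term $\beta_{\ell}:S^{4}\V\to S^{4}\V$ is an $O(N)$-equivariant polynomial map, homogeneous of degree $\ell+1$ \cite{BLZ,RS}. Nothing else about the $\beta_{\ell}$ is used here. The \emph{one-loop fixed points} are the couplings $\ep E$ with $E\ast E=E$. Their study as idempotents of \eqref{product} goes back to L.~Michel \cite{Michel}.

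Two couplings are \emph{equivalent} if they lie in the same $O(N)$-orbit. The \emph{symmetry group} of $P$ is its stabilizer in $O(N)$, which always contains $-\Id$. A coupling is \emph{fully interacting} if it is not the sum of two quartic forms on complementary nonzero orthogonal subspaces. Write $L(P)Q=P\ast Q$. For an idempotent $E$, the kernel of the linearization $2L(E)-\Id$ of the equation $E\ast E=E$ contains the tangent space $\so(N)\cdot E$ to the orbit of $E$. The idempotent is \emph{nondegenerate} if the two are equal.

The usual way to find idempotents is to choose a subgroup of $O(N)$ having few quartic invariants. This produces the isotropic, cubic, and tetrahedral fixed points and many others, reviewed in \cite{RS}, but by its nature it cannot produce a fixed point without symmetry. S.~Rychkov and A.~Stergiou \cite{RS} posed as an open problem either to construct, for some $N\geq2$, a fully interacting real one-loop fixed point with symmetry group exactly $\Z_{2}$, or to prove that there is none. Later work includes general bounds on fixed points \cite{HT}, numerical searches for small $N$ that assume no symmetry \cite{OS}, and a classification of irreducible fixed points for $N=5$ \cite{RR}. No earlier solution of the problem is known to the author. Theorem \ref{maintheorem} solves it.

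\begin{theorem}\label{maintheorem}
For infinitely many $N$, the algebra $(S^{4}\V,\ast)$ contains at least $2^{N-O(\sqrt{N}\log N)}$ pairwise inequivalent idempotents that are fully interacting, are nondegenerate, and have symmetry group $\{\pm\Id\}$. For $N=1424481$ it contains more than $2^{10^{6}}$ of them.
\end{theorem}

Nondegeneracy is not asked for in \cite{RS}. By Lemma \ref{persistencelemma}, it implies that each of these idempotents continues uniquely, with the same symmetry group, to a formal fixed point of \eqref{beta} modulo rotations of the fields. Thus the absence of symmetry is not an artifact of the one-loop approximation.

The method is adapted from D.~Fox's study \cite{Fox} of the multiplication of curvature tensors that arises in the Ricci flow. The space of self-adjoint endomorphisms of $S^{2}\V$ is the sum of two submodules, one isomorphic to the space of curvature tensors and the other to $S^{4}\V$. Fox obtains a multiplication on the first by projecting the Jordan product of endomorphisms. He builds idempotents from families of orthogonal projections whose products close on a small subalgebra, and identifies their orbits from the eigenspaces of the associated operators. The product \eqref{product} is the projection of the same Jordan product onto the second submodule. The point of carrying the method over is that a subalgebra of this kind owes its existence to the angles between the projections, and not to a group.

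An \emph{equiangular tight frame} in $\V$ is a set of unit vectors $v_{1},\dots,v_{m}$, $m>N$, for which there are constants $\rho$ and $c$ such that
\begin{align}\label{etf}
\sum_{a}\lb v_{a},x\ra^{2}=\rho|x|^{2}\quad\text{for all $x\in\V$},\qquad \lb v_{a},v_{b}\ra^{2}=c\quad\text{for $a\neq b$}.
\end{align}
Necessarily $\rho=m/N$ and $c=(\rho-1)/(m-1)$. The lines $\R v_{a}$ constitute its \emph{line system}.

\begin{theorem}\label{frametheorem}
Let $v_{1},\dots,v_{m}$ be an equiangular tight frame in $\V$ with $40\leq N<m\leq 9N/8$. The equation
\begin{align}\label{zequation}
(N-4)z^{2}-(3-2\rho-3c)z+c\rho^{2}=0
\end{align}
has two positive roots. If $z$ is the smaller one, then
\begin{align}\label{Edefined}
E(x)=\frac{1}{1-c+4z}\Big(\sum_{a}\lb v_{a},x\ra^{4}+3z|x|^{4}\Big)
\end{align}
is a fully interacting nondegenerate idempotent. An orthogonal transformation carries the idempotent of one such frame to that of another with the same $m$ if and only if it carries the line system of the first to that of the second.
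\end{theorem}

Formula \eqref{Edefined} extends those for the cubic and tetrahedral fixed points \cite{Aharony,ZW}, which correspond to an orthonormal basis and a regular simplex.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Lemma \ref{countlemma} associates with a Steiner system having $\nu$ points, blocks of size $k\geq9$, and $r$ blocks through each point at least $2^{N-1}(4m)^{-\nu}$ inequivalent line systems of equiangular tight frames, each with symmetry group $\{\pm\Id\}$. Here $m=\nu(r+1)$, $N=m-\nu r/k$, and $m\leq 9N/8$. The lemma requires that $r$ be a prime congruent to $3$ modulo $4$ and that there be a positive integer $d$ satisfying
\begin{align}\label{dconditions}
\tfrac{6d}{k-1}\leq r-3\sqrt{r}-4,\qquad 12m^{2}\leq d\,2^{(d-1)/k}.
\end{align}
By Theorem \ref{frametheorem}, it suffices to exhibit suitable Steiner systems.

By Wilson's theorem \cite{Wilson}, a Steiner system with $k=9$ and $\nu$ points exists for every sufficiently large $\nu$ such that $8\mid\nu-1$ and $72\mid\nu(\nu-1)$. These conditions hold for $\nu=8r+1$ when $r$ is one of the infinitely many primes congruent to $19$ modulo $36$. For large $r$, $d=\lceil\sqrt{r}\rceil$ satisfies \eqref{dconditions}, and $\nu=O(\sqrt{N})$. This proves the first claim.

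The lines of the affine space $\mathbb{F}_{17}^{3}$ form a Steiner system with $\nu=4913$, $k=17$, and $r=307$, so $m=1513204$ and $N=1424481$. The integer $d=613$ satisfies \eqref{dconditions}, because $6d/16<230<250<r-3\sqrt{r}-4$ and $12m^{2}<2.8\times10^{13}<613\cdot2^{36}$. Finally, $4m<2^{23}$ and $N-1-23\nu>10^{6}$.
\end{proof}

A second basic question is whether fixed points are isolated modulo $O(N)$. Continuous families occur in the limit $N\to\infty$, for example in the biconical models studied in \cite{Chai}, where they are removed by corrections in $1/N$. Theorem \ref{circletheorem} gives such families at finite $N$ and to any prescribed number of loops. Let $\beta^{L}$ be the sum of the terms of \eqref{beta} having degree at most $L+1$ in $P$.

\begin{theorem}\label{circletheorem}
Let $L\geq1$. There is $n_{0}$, depending only on $L$, such that, if $n\geq n_{0}$ and $N=4(L+3)n$, then for all sufficiently small $\ep>0$ the map $\beta^{L}$ vanishes on a circle in $S^{4}\V$. The points of this circle are fully interacting, and each $O(N)$-orbit contains only finitely many of them.
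\end{theorem}

Theorem \ref{circletheorem} makes no claim that the circle survives at orders higher than $L$. No attempt is made to minimize $N$ in either theorem. It would be interesting to know the least $N\geq 2$ for which there is an idempotent with symmetry group $\{\pm\Id\}$.

\section{Notation and conventions}
Vectors and covectors are identified by means of $h$, and $S^{k}\V$ is identified with the homogeneous polynomials of degree $k$ by $P(x)=P(x,\dots,x)$. Juxtaposition denotes the product of polynomials, which is the symmetrized tensor product. Thus $v^{4}$ is the polynomial $\lb v,x\ra^{4}$ and $h^{2}$ is $|x|^{4}$. Inner products of tensors are given by complete contraction, so that $\lb P,v^{4}\ra=P(v)$.

With $P\in S^{4}\V$ is associated the self-adjoint endomorphism $\op{P}$ of $S^{2}\V$ defined by $\op{P}(\sigma)_{ij}=P_{ijpq}\sigma^{pq}$. The \emph{trace} of $P$ is $\tr P=\op{P}(h)\in S^{2}\V$. It equals $\tfrac{1}{12}\Delta P$ and satisfies $\lb\tr P,\sigma\ra=\lb P,h\sigma\ra$. By \eqref{product},
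\begin{align}\label{operatorproduct}
(P\ast Q)(x)=\lb\op{P}(x^{2}),\op{Q}(x^{2})\ra,\qquad \lb P\ast Q,R\ra=\tr(\op{P}\circ\op{Q}\circ\op{R}).
\end{align}
The last expression is completely symmetric in $P$, $Q$, and $R$. Hence the algebra is \emph{metrized}, meaning that every $L(P)$ is self-adjoint. Because $\op{h^{2}}(\sigma)=\tfrac{1}{3}(\tr\sigma)h+\tfrac{2}{3}\sigma$,
\begin{align}\label{hproduct}
h^{2}\ast P=\tfrac{1}{3}h\tr P+\tfrac{2}{3}P,\qquad \tr h^{2}=\tfrac{N+2}{3}h.
\end{align}
If $\sigma\in S^{2}\V$ is trace-free, then $\tr(h\sigma)=\tfrac{N+4}{6}\sigma$, so $|h\sigma|^{2}=\tfrac{N+4}{6}|\sigma|^{2}$. Taking $\sigma=\tr P$ and using the Cauchy--Schwarz inequality yields
\begin{align}\label{tracebound}
|\tr P|^{2}\leq\tfrac{N+4}{6}|P|^{2}\qquad\text{if $\lb P,h^{2}\ra=0$.}
\end{align}

\section{General results about nondegenerate idempotents}
The following standard argument is included to make precise the sense in which a nondegenerate idempotent persists. A coupling at which $\beta$ is tangent to the $O(N)$-orbit is a fixed point of the flow on equivalence classes of couplings. See \cite{FGS} for the physical interpretation of such points.

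\begin{lemma}\label{persistencelemma}
Let $E$ be a nondegenerate idempotent with finite symmetry group. There are unique formal series $P=\ep E+\sum_{j\geq1}\ep^{j+1}P_{j}$ and $\Omega=\sum_{j\geq1}\ep^{j+1}\Omega_{j}$, with $P_{j}\perp\so(N)\cdot E$ and $\Omega_{j}\in\so(N)$, such that $\beta(P)=\Omega\cdot P$. The symmetry group of $P$ equals that of $E$.

Suppose moreover that $\beta$ satisfies a gradient formula $dA=T(\beta,\cdot)$, where $A$ is an $O(N)$-invariant formal function and $T$ is a formal family of bilinear forms equal to $\lb\cdot,\cdot\ra$ when $\ep$ and the coupling vanish. Then $\beta(P)=0$.
\end{lemma}

\begin{proof}
The coefficient of $\ep^{j+2}$ in $\beta(P)-\Omega\cdot P$ is $(2L(E)-\Id)P_{j}-\Omega_{j}\cdot E$ plus terms involving only $E$ and the $P_{i}$ and $\Omega_{i}$ with $i<j$. The self-adjoint operator $2L(E)-\Id$ is invertible on $(\so(N)\cdot E)^{\perp}$, and $\Omega_{j}\mapsto\Omega_{j}\cdot E$ is injective. Hence $P_{j}$ and $\Omega_{j}$ are determined inductively. A symmetry of $P$ fixes $E$, and a symmetry of $E$ fixes $P$ by uniqueness.

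If the gradient formula holds, then $0=dA(\Omega\cdot P)=T(\Omega\cdot P,\Omega\cdot P)$. Were $\Omega\cdot P$ nonzero, the lowest order coefficient of the right-hand side would be the squared norm of the lowest order coefficient of $\Omega\cdot P$.
\end{proof}

\section{Idempotents associated with equiangular tight frames}\label{framesection}
In this section and the next, $v_{1},\dots,v_{m}$ is a frame as in Theorem \ref{frametheorem}. Write $G_{ab}=\lb v_{a},v_{b}\ra$, $\theta=\rho-1$, and $F=\sum_{a}v_{a}^{4}$. The hypotheses imply
\begin{align}\label{constants}
0<\theta\leq\tfrac{1}{8},\qquad 0<c\leq\tfrac{1}{8N},\qquad mc=\theta+c,\qquad 3-2\rho-3c=1-2\theta-3c>0.
\end{align}
Equiangularity enters through the identities
\begin{align}\label{closure}
G_{ab}^{2}=(1-c)\delta_{ab}+c,\qquad \sum_{b}G_{ab}^{2}v_{b}^{2}=(1-c)v_{a}^{2}+c\rho h.
\end{align}

\begin{lemma}\label{idempotentlemma}
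The subspace $\U=\spn\{F,h^{2}\}$ is a two-dimensional subalgebra. Equation \eqref{zequation} has distinct positive roots, the smaller of which satisfies $z<\tfrac{3}{8(N-4)}$. The element $E$ defined in \eqref{Edefined} is a fully interacting idempotent.
\end{lemma}

\begin{proof}
There holds $\op{F}(\sigma)=\sum_{a}\sigma(v_{a},v_{a})v_{a}^{2}$. Hence $\op{F}$ is nonzero and has rank at most $m<\dim S^{2}\V$, while $\op{h^{2}}$ is invertible, so $F$ and $h^{2}$ are independent. By \eqref{operatorproduct}, \eqref{hproduct}, and \eqref{closure},
\begin{align}\label{table}
F\ast F=(1-c)F+c\rho^{2}h^{2},\qquad h^{2}\ast F=\tfrac{2}{3}F+\tfrac{\rho}{3}h^{2},\qquad h^{2}\ast h^{2}=\tfrac{N+8}{9}h^{2}.
\end{align}
Consequently, $W=F+3zh^{2}$ satisfies
\begin{align*}
W\ast W=(1-c+4z)F+\left(c\rho^{2}+2\rho z+(N+8)z^{2}\right)h^{2},
\end{align*}
which equals $(1-c+4z)W$ exactly when \eqref{zequation} holds. Because $Nc\rho^{2}=\rho(\theta+c)$, the discriminant of \eqref{zequation} is
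\begin{align*}
(1-2\theta-3c)^{2}-4(N-4)c\rho^{2}=1-8\theta+c(6+40\theta+16\theta^{2}+9c)>0.
\end{align*}
The roots are positive by \eqref{constants}. Since $\theta+c=\theta m/(m-1)\leq\theta N/(N-1)$, the smaller root satisfies
\begin{align*}
z^{2}<\frac{c\rho^{2}}{N-4}\leq\frac{\rho\theta}{(N-1)(N-4)}\leq\frac{9}{64(N-4)^{2}}.
\end{align*}
Finally, $W(x,x,y,y)\geq z|x|^{2}|y|^{2}>0$ for nonzero orthogonal $x$ and $y$, so $E$ is fully interacting.
\end{proof}

\begin{lemma}\label{lineslemma}
A unit vector $x$ satisfies $x^{2}\in\op{F}(S^{2}\V)$ if and only if $x=\pm v_{a}$ for some $a$.
\end{lemma}

\begin{proof}
The image of $\op{F}$ is $\spn\{v_{1}^{2},\dots,v_{m}^{2}\}$. Suppose that $x^{2}$ lies in this span and that $x\neq\pm v_{a}$ for all $a$. Fix $a$ and write $x=\gamma v_{a}+\sqrt{1-\gamma^{2}}\,y$, with $y$ a unit vector orthogonal to $v_{a}$. Write $M=x^{2}-v_{a}^{2}=\sum_{b}\mu_{b}v_{b}^{2}$. Since $M$ is trace-free, $\sum_{b}\mu_{b}=0$, so, by \eqref{closure},
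\begin{align*}
2(1-\gamma^{2})=|M|^{2}=(1-c)\sum_{b}\mu_{b}^{2}.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{etf},
\begin{align*}
\gamma^{2}(1-\gamma^{2})=M(v_{a},y)^{2}=\Big(\sum_{b\neq a}\mu_{b}G_{ab}\lb v_{b},y\ra\Big)^{2}\leq c\rho\sum_{b}\mu_{b}^{2}=\frac{2c\rho}{1-c}(1-\gamma^{2}).
\end{align*}
Thus $\lb x,v_{a}\ra^{2}\leq2c\rho/(1-c)$ for every $a$. Summing over $a$ yields $1-c\leq2mc=2\theta+2c$, contrary to \eqref{constants}.
\end{proof}

\section{Nondegeneracy of the idempotents}\label{nondegeneratesection}
By \eqref{hproduct}, the linearization $2L(E)-\Id$ equals $2(1-c+4z)^{-1}D$, where
\begin{align}\label{Ddefined}
DP=F\ast P+zh\tr P-\tfrac{1-c}{2}P.
\end{align}
The spectrum of $D$ is not calculated. Instead, its quadratic form is shown to have opposite signs on two complementary subspaces. Define
\begin{align*}
\A=\Big\{\sum_{a}v_{a}^{3}y_{a}:y_{1},\dots,y_{m}\in\V\Big\},\qquad \B=(\A+\U)^{\perp}.
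\end{align*}

\begin{lemma}\label{positivelemma}
If $P\in\A$, then $\lb DP,P\ra\geq0$, with equality only if $P\in\so(N)\cdot E$.
\end{lemma}

\begin{proof}
Let $P=\sum_{a}v_{a}^{3}y_{a}$. Define $X_{ab}=G_{ab}\lb y_{a},v_{b}\ra$, $t_{a}=X_{aa}$, and $\Sigma=\sum_{a}v_{a}y_{a}\in S^{2}\V$. The row sums of $X$ are $\sum_{b}X_{ab}=\rho t_{a}$, and its column sums are $s_{b}=\sum_{a}X_{ab}=\Sigma(v_{b},v_{b})$. There holds
\begin{align*}
\op{P}(\sigma)=\tfrac{1}{2}\sum_{a}\left(\sigma(v_{a},v_{a})v_{a}y_{a}+\sigma(v_{a},y_{a})v_{a}^{2}\right).
\end{align*}
Together with \eqref{closure} and $F\ast P=\sum_{b}v_{b}^{2}\op{P}(v_{b}^{2})$, this yields
\begin{align*}
F\ast P&=\tfrac{1-c}{2}P+\tfrac{c\rho}{2}h\Sigma+\tfrac{1}{2}\sum_{a,b}X_{ab}v_{a}^{2}v_{b}^{2},\\
\lb h\Sigma,P\ra&=\lb\Sigma,\tr P\ra=\tfrac{1}{2}|\Sigma|^{2}+\tfrac{1}{2}\lb s,t\ra,\\
\lb v_{a}^{2}v_{b}^{2},P\ra&=\tfrac{1-c}{2}(X_{ab}+X_{ba})+\tfrac{c}{2}(s_{a}+s_{b}).
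\end{align*}
Substituting in \eqref{Ddefined} gives
\begin{align*}
\lb DP,P\ra=z|\tr P|^{2}+\tfrac{c\rho}{4}|\Sigma|^{2}+\tfrac{c}{4}\left(|s|^{2}+2\rho\lb s,t\ra\right)+\tfrac{1-c}{8}|X+X^{T}|^{2}.
\end{align*}
Because $|s|^{2}+2\rho\lb s,t\ra\geq-\rho^{2}|t|^{2}$ and $4|t|^{2}\leq|X+X^{T}|^{2}$,
\begin{align*}
\lb DP,P\ra\geq\tfrac{1}{16}(2-2c-c\rho^{2})|X+X^{T}|^{2},
\end{align*}
and the coefficient on the right is positive by \eqref{constants}.

Suppose $\lb DP,P\ra=0$. Since no $G_{ab}$ vanishes, $\lb y_{a},v_{b}\ra+\lb v_{a},y_{b}\ra=0$ for all $a$ and $b$. Define $\Omega x=\rho^{-1}\sum_{e}\lb v_{e},x\ra y_{e}$. By \eqref{etf},
\begin{align*}
\lb\Omega v_{a},v_{b}\ra=-\rho^{-1}\sum_{e}G_{ae}\lb v_{e},y_{b}\ra=-\lb v_{a},y_{b}\ra=\lb y_{a},v_{b}\ra.
\end{align*}
Hence $y_{a}=\Omega v_{a}$ and $\Omega\in\so(N)$. Thus $P=\tfrac{1}{4}\Omega\cdot F$, which is a multiple of $\Omega\cdot E$.
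\end{proof}

\begin{lemma}\label{negativelemma}
If $0\neq P\in\B$, then $\lb DP,P\ra<0$.
\end{lemma}

\begin{proof}
Define a symmetric tensor on $\R^{m}$ by $p_{abef}=\rho^{-2}P(v_{a},v_{b},v_{e},v_{f})$. By \eqref{etf} and \eqref{operatorproduct},
\begin{align*}
|P|^{2}=\sum_{a,b,e,f}p_{abef}^{2},\qquad \lb F\ast P,P\ra=\sum_{a}|\op{P}(v_{a}^{2})|^{2}=\rho^{2}\sum_{a,e,f}p_{aaef}^{2}.
\end{align*}
Because $P\perp\A$, $p_{aaab}=0$ for all $a$ and $b$. Counting the rearrangements of the indices therefore shows
\begin{align*}
|P|^{2}\geq3\sum_{a\neq e}p_{aaee}^{2}+6\sum_{a,e,f\ \text{distinct}}p_{aaef}^{2}\geq3\sum_{a,e,f}p_{aaef}^{2}.
\end{align*}
Because $P\perp h^{2}$, \eqref{tracebound} applies. By Lemma \ref{idempotentlemma} and \eqref{constants},
\begin{align*}
\frac{\lb DP,P\ra}{|P|^{2}}\leq\frac{\rho^{2}}{3}+\frac{z(N+4)}{6}-\frac{1-c}{2}
&<\frac{27}{64}+\frac{N+4}{16(N-4)}-\frac{1}{2}+\frac{1}{16N}\\
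&=-\frac{1}{64}+\frac{1}{2(N-4)}+\frac{1}{16N},
\end{align*}
which is negative for $N\geq40$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frametheorem}]
The operator $D$ preserves the subalgebra $\U$, and $DE$ is a nonzero multiple of $E$. Modulo $E$ there holds $F\equiv-3zh^{2}$, so, by \eqref{table},
\begin{align*}
Dh^{2}\equiv\tfrac{1}{6}\left(2(N-4)z-(3-2\rho-3c)\right)h^{2}.
\end{align*}
The coefficient is nonzero because $z$ is a simple root of \eqref{zequation}. Hence $D$ is invertible on $\U$, and, as $D$ is self-adjoint, $\ker D\subset\U^{\perp}$.

For $P=\sum_{a}v_{a}^{3}y_{a}$, in the notation of the proof of Lemma \ref{positivelemma},
\begin{align*}
\lb P,h^{2}\ra=\sum_{a}t_{a},\qquad \lb P,F\ra=\sum_{a,b}G_{ab}^{2}X_{ab}=(1-c+c\rho)\sum_{a}t_{a}.
\end{align*}
Therefore $\A_{0}=\A\cap\{h^{2}\}^{\perp}$ is orthogonal to $\U$. Since $\A=\R F\oplus\A_{0}$, it follows that $\U^{\perp}=\A_{0}\oplus\B$. If $P_{1}+P_{2}\in\ker D$, with $P_{1}\in\A_{0}$ and $P_{2}\in\B$, then
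\begin{align*}
0=\lb D(P_{1}+P_{2}),P_{1}-P_{2}\ra=\lb DP_{1},P_{1}\ra-\lb DP_{2},P_{2}\ra.
\end{align*}
By Lemmas \ref{positivelemma} and \ref{negativelemma}, $P_{2}=0$ and $P_{1}\in\so(N)\cdot E$. This shows that $E$ is nondegenerate.

The constants $c$ and $z$ depend only on $m$ and $N$, so $E$ and $F$ determine each other equivariantly. The line system determines $F$, and, by Lemma \ref{lineslemma}, $F$ determines the line system. The remaining claims are contained in Lemma \ref{idempotentlemma}.
\end{proof}

\begin{remark}
The eigenvalues of $\op{E}$ are $(1-c+4z)^{-1}$ times $\rho+(N+2)z$, $1-c+2z$, and $2z$, with multiplicities $1$, $m-1$, and $\tbinom{N+1}{2}-m$. They give the one-loop anomalous dimensions of the quadratic operators. In particular, these do not distinguish among the fixed points constructed from frames with the same $m$ and $N$.
\end{remark}

\section{Equiangular tight frames without symmetry}\label{steinersection}
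The frames used here are the Naimark complements of the Steiner frames of J.~Goethals and J.~Seidel \cite{GS}; see also \cite{FMT}. Making independent choices at the points of a design to obtain many nonisomorphic objects is a device familiar from constructions of strongly regular graphs, such as \cite{FDF}. All that is needed is proved below.

A \emph{Steiner system} is a set of $\nu$ points together with a family $\mathcal{B}$ of $k$-element subsets, called \emph{blocks}, such that two distinct points lie in exactly one block. Each point lies in $r=(\nu-1)/(k-1)$ blocks, and $|\mathcal{B}|=\nu r/k$. Suppose that $k\geq9$ and that $r$ is a prime congruent to $3$ modulo $4$.

Let $\chi$ be the quadratic character of $\mathbb{F}_{r}$. Let $H$ be the matrix with rows indexed by $I=\mathbb{F}_{r}\cup\{\infty\}$ and columns indexed by $\mathbb{F}_{r}$, defined by $H_{\infty j}=1$, $H_{jj}=-1$, and $H_{ij}=\chi(i-j)$ otherwise. This is the Paley Hadamard matrix with its constant column removed. Distinct rows have inner product $-1$, and $H^{T}H=(r+1)\Id$. Weil's bound states that $|\sum_{j}\chi(f(j))|\leq(\deg f-1)\sqrt{r}$ for a nonconstant squarefree polynomial $f$ over $\mathbb{F}_{r}$. Applied in degrees $3$ and $4$, it gives
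\begin{align}\label{weil}
\Big|\sum_{j}H_{i_{1}j}H_{i_{2}j}H_{i_{3}j}H_{i_{4}j}\Big|\leq3\sqrt{r}+4\qquad\text{for distinct $i_{1},\dots,i_{4}\in I$.}
\end{align}

For each point $p$, fix a bijection $\phi_{p}$ from the set of blocks containing $p$ to $\mathbb{F}_{r}$. Choose a sign $s_{pB}$ for each pair $p\in B$. An \emph{index over $p$} is a pair $a=(p,i)$ with $i\in I$, so there are $m=\nu(r+1)$ indices. Define $u_{a}\in\R^{\mathcal{B}}$ by
\begin{align*}
u_{(p,i)}(B)=s_{pB}H_{i,\phi_{p}(B)}\quad\text{if $p\in B$},\qquad u_{(p,i)}(B)=0\quad\text{otherwise}.
\end{align*}
The Gram matrix $K_{ab}=\lb u_{a},u_{b}\ra$ has diagonal entries $r$. For distinct indices over the same point, $K_{ab}=-1$. For indices over distinct points of the block $B$, $K_{ab}=u_{a}(B)u_{b}(B)=\pm1$. Moreover, $\sum_{a}u_{a}\otimes u_{a}=k(r+1)\Id$. Hence $\Id-K/(k(r+1))$ is an orthogonal projection of rank $N=m-|\mathcal{B}|$ with diagonal entries $N/m$, and
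\begin{align}\label{naimark}
G=\frac{m}{N}\Big(\Id-\frac{K}{k(r+1)}\Big)
\end{align}
is the Gram matrix of an equiangular tight frame $v_{1},\dots,v_{m}$ in $\R^{N}$. It satisfies $(m-N)/N=r/(k(r+1)-r)<1/8$.

An orthogonal transformation permuting the lines $\R v_{a}$ has the form $v_{a}\mapsto\eta_{a}v_{\sigma a}$, where the permutation $\sigma$ and the signs $\eta_{a}$ satisfy
\begin{align}\label{automorphism}
K_{\sigma a,\sigma b}=\eta_{a}\eta_{b}K_{ab}.
\end{align}
Since no entry of $K$ vanishes, $\eta$ is constant on the indices fixed by $\sigma$. In particular, the transformation is $\pm\Id$ if $\sigma$ is the identity. Let $Z(\sigma)$ be the set of points $p$ such that $\sigma$ sends some index over $p$ to an index over another point.

\begin{lemma}\label{fewlemma}
Let $d$ satisfy the first inequality of \eqref{dconditions}. For any choice of the signs $s_{pB}$, if $(\sigma,\eta)$ satisfies \eqref{automorphism} and $|Z(\sigma)|<3d$, then $\sigma$ is the identity.
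\end{lemma}

\begin{proof}
Write $Z=Z(\sigma)$. Call a block containing $p$ \emph{good for $p$} if it contains a point outside $Z\cup\{p\}$. Fewer than $3d/(k-1)$ of the blocks containing $p$ are not good. Consequently:
\begin{itemize}
\item[($\dagger$)] a sum, over the blocks containing $p$, of numbers in $[-1,1]$ that equal $1$ on the good blocks exceeds $3\sqrt{r}+4$.
\end{itemize}

Let $p\notin Z$. Then $\sigma$ permutes the indices over $p$, and $\eta$ is constant on them because $K_{ab}=-1$ for any two of them. Let $B$ be good for $p$ and let $b$ be an index over a point of $B$ outside $Z\cup\{p\}$. For $a$ over $p$, \eqref{automorphism} reads
\begin{align*}
u_{\sigma a}(B)u_{\sigma b}(B)=\eta_{a}\eta_{b}u_{a}(B)u_{b}(B),
\end{align*}
so $u_{a}(B)u_{\sigma a}(B)$ does not depend on $a$. By ($\dagger$),
\begin{align*}
\sum_{B\ni p}u_{a}(B)u_{\sigma a}(B)u_{a'}(B)u_{\sigma a'}(B)>3\sqrt{r}+4
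\end{align*}
for all $a$ and $a'$ over $p$. Suppose $\sigma a\neq a$ and choose $a'\notin\{a,\sigma a,\sigma^{-1}a\}$. If $\sigma a'=a'$, the sum equals $-1$. Otherwise the four indices are distinct and the inequality contradicts \eqref{weil}. Hence $\sigma$ fixes every index over a point outside $Z$, and it can be assumed that $\eta=1$ on these indices.

By \eqref{automorphism}, there is an orthogonal transformation $g$ of $\R^{\mathcal{B}}$ with $gu_{a}=\eta_{a}u_{\sigma a}$. The vectors $u_{a}$ over a point span the coordinate vectors of the blocks containing that point. Hence $g$ fixes the coordinate vector of every block not contained in $Z$. For $a$ over any point $p$, the vectors $gu_{a}$ and $u_{a}$ therefore agree on the blocks good for $p$. By ($\dagger$), $|K_{a,\sigma a}|\geq\lb gu_{a},u_{a}\ra>1$, so $\sigma a=a$.
\end{proof}

\begin{lemma}\label{countlemma}
Suppose that a positive integer $d$ satisfies \eqref{dconditions}. Among the line systems determined by \eqref{naimark} there are at least $2^{N-1}(4m)^{-\nu}$ that are pairwise inequivalent and have symmetry group $\{\pm\Id\}$.
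\end{lemma}

\begin{proof}
Choose the signs $s_{pB}$ independently and uniformly at random. Suppose that $(\sigma,\eta)$ satisfies \eqref{automorphism} and $\sigma$ is not the identity. By Lemma \ref{fewlemma}, $|Z(\sigma)|\geq3d$. For $p\in Z(\sigma)$, choose an index $a_{p}$ over $p$ such that $\sigma a_{p}$ lies over a point $f(p)\neq p$. Consider the graph on $Z(\sigma)$ in which $p$ is joined to $f(p)$ whenever $f(p)\in Z(\sigma)$. No subgraph has more edges than vertices, so every nonempty subgraph has a vertex of degree at most two, and the graph is $3$-colorable. Hence there is a set $Y$ of $d$ points disjoint from $f(Y)$. This gives, for $p\in Y$, an index $a_{p}$ over $p$, an index $a'_{p}$ over a point outside $Y$, and a sign $\eta_{p}$, such that
\begin{align}\label{certificate}
K_{a_{p},a_{q}}=\eta_{p}\eta_{q}K_{a'_{p},a'_{q}}\qquad\text{for distinct $p,q\in Y$.}
\end{align}

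There are at most $\binom{m}{d}(2m)^{d}\leq(6m^{2}/d)^{d}$ choices of such data. Fix one and condition on the signs $s_{pB}$ with $p\notin Y$. This fixes the right-hand side of \eqref{certificate}. If a block $B$ meets $Y$ in $j_{B}\geq2$ points, then \eqref{certificate} determines the $j_{B}$ signs $s_{pB}$, $p\in B\cap Y$, up to a common factor. Because
\begin{align*}
\sum_{j_{B}\geq2}(j_{B}-1)\geq\frac{1}{k}\sum_{j_{B}\geq 2}j_{B}(j_{B}-1)=\frac{d(d-1)}{k},
\end{align*}
\eqref{certificate} holds with probability at most $2^{-d(d-1)/k}$. By \eqref{dconditions}, the probability that there is a symmetry other than $\pm\Id$ is at most $2^{-d}$. Thus at least $2^{\nu r-1}$ choices of signs yield the symmetry group $\{\pm\Id\}$.

The submatrix of $K$ on the $\nu$ indices $(p,\infty)$ has off-diagonal entries $s_{pB}s_{qB}$, so it determines the signs up to one factor for each block. For the line systems equivalent to a given one, this submatrix is determined by $\nu$ signed indices of the given system, so it takes at most $(2m)^{\nu}$ values. Hence an equivalence class arises from at most $2^{|\mathcal{B}|}(2m)^{\nu}$ choices of signs. As $\nu r-|\mathcal{B}|=N-\nu$, the claim follows.
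\end{proof}

\begin{example}
Theorem \ref{frametheorem} applies equally to very symmetric frames. The $276$ equiangular lines in $\R^{23}$ form a tight frame whose line system has symmetry group $\Z_{2}\times Co_{3}$, where $Co_{3}$ is Conway's third group \cite{Taylor}. Its complement, formed as in \eqref{naimark}, has $N=253$ and $\rho=12/11$. It yields a nondegenerate idempotent with symmetry group $\Z_{2}\times Co_{3}$.
\end{example}

\section{Circles of fixed points}\label{circlesection}
This final section proves Theorem \ref{circletheorem}. The circle is an orbit of an accidental symmetry in the sense of S.~Weinberg \cite{Weinberg}: a polynomial map of low degree that commutes with a rotation of high order commutes with all rotations. The pattern of couplings is borrowed from the flat-band ladder of M.~Creutz \cite{Creutz}, closed into a ring. The parameter on the circle is the flux through the ring. The notation of Sections \ref{framesection}--\ref{steinersection} is no longer in force.

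Let $k=L+3$, $\Lambda=\Z_{k}\times\{+,-\}$, and $n\geq3$. Let $\V=(\C^{n})^{\Lambda}$, regarded as a real vector space of dimension $4kn$. Its summands are called \emph{sites}. For $\phi=(\phi_{a})_{a\in\Lambda}\in\V$, define $q_{a}=|\phi_{a}|^{2}$ and $\sigma_{a}=\sum_{i}\phi_{a,i}^{2}$. By the fundamental theorems of invariant theory for $O(n)$, the real quadratic forms $q_{a}$, $\operatorname{Re}\sigma_{a}$, and $\operatorname{Im}\sigma_{a}$ are algebraically independent generators of the invariants of $O(n)^{\Lambda}$. Let $G_{0}$ be generated by $O(n)^{\Lambda}$ and the scalars $U(1)$. Each $G_{0}$-invariant quartic form can be written uniquely as
\begin{align*}
P_{A,B}=\sum_{a,b}A_{ab}q_{a}q_{b}+\sum_{a,b}B_{ab}\bar{\sigma}_{a}\sigma_{b},
\end{align*}
with $A$ real symmetric and $B$ Hermitian. Lemma \ref{largenlemma} shows that, as $n\to\infty$, the product $\ast$ on these forms tends, after rescaling, to the Jordan product of matrices.

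\begin{lemma}\label{largenlemma}
There is a quadratic map $R$ of pairs $(A,B)$, independent of $n$, such that $P_{A,B}\ast P_{A,B}=\tfrac{2n}{9}P_{A^{2},B^{2}}+P_{R(A,B)}$.
\end{lemma}

\begin{proof}
Denote the $6k$ generating quadratic forms by $e_{\alpha}$, and regard them also as symmetric endomorphisms of $\V$. Each is the tensor product of $\Id_{\R^{n}}$ with a matrix independent of $n$, and $\lb e_{\alpha},e_{\gamma}\ra=2n\delta_{\alpha\gamma}$. For $P=\sum M_{\alpha\gamma}e_{\alpha}e_{\gamma}$ with $M$ symmetric,
\begin{align*}
\op{P}(x^{2})=\tfrac{1}{3}\sum M_{\alpha\gamma}e_{\alpha}(x)e_{\gamma}+\tfrac{2}{3}\sum M_{\alpha\gamma}(e_{\alpha}x)(e_{\gamma}x),
\end{align*}
where $e_{\alpha}(x)$ is a number and $e_{\alpha}x$ is a vector. By \eqref{operatorproduct}, $(P\ast P)(x)$ is the squared norm of this expression. The squared norm of the first term is $\tfrac{2n}{9}\sum(M^{2})_{\alpha\gamma}e_{\alpha}(x)e_{\gamma}(x)$. The other contributions are combinations of $e_{\alpha}(x)\lb e_{\gamma}e_{\delta}x,e_{\kappa}x\ra$ and $\lb e_{\alpha}x,e_{\gamma}x\ra\lb e_{\delta}x,e_{\kappa}x\ra$. Their expansions in the generators do not involve $n$.
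\end{proof}

Define $s_{j}=(\sigma_{j,+}+\sigma_{j,-})/\sqrt{2}$ and $d_{j}=(\sigma_{j,+}-\sigma_{j,-})/\sqrt{2}$. Consider the following substitutions:
\begin{enumerate}
\item\label{sub1} for one $j\in\Z_{k}$, change the signs of $s_{j}$ and $d_{j+1}$;
\item\label{sub2} $(s_{j},d_{j})\mapsto(s_{j+1},d_{j+1})$ for all $j$;
\item\label{sub3} $(s_{j},d_{j})\mapsto(\bar{d}_{-j},\bar{s}_{-j})$ for all $j$.
\end{enumerate}
Each permutes the $\sigma_{a}$ up to sign and, in case \eqref{sub3}, conjugation. Hence each is induced by an orthogonal transformation of $\V$ that permutes the sites, multiplies some of them by $\sqrt{-1}$, and, in case \eqref{sub3}, conjugates them. Let $\Gamma$ be the compact group generated by these transformations and $G_{0}$, and let $\W\subset S^{4}\V$ be its fixed subspace. By equivariance, $\beta^{L}(\W)\subset\W$.

By \eqref{sub1}, an invariant $B$ can pair $s_{j}$ and $d_{j+1}$ only with themselves and each other. By \eqref{sub2}, the coefficients do not depend on $j$. By \eqref{sub3}, the two diagonal coefficients are equal. Thus $\W$ comprises the $P_{A,B}$ such that $A$ lies in the space $\mathcal{A}$ of symmetric matrices commuting with the permutations of $\Lambda$ induced by $\Gamma$, and
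\begin{align}\label{Bform}
\sum_{a,b}B_{ab}\bar{\sigma}_{a}\sigma_{b}=\alpha\sum_{j}\left(|s_{j}|^{2}+|d_{j}|^{2}\right)+2\operatorname{Re}\Big(w\sum_{j}\bar{s}_{j}d_{j+1}\Big),
\end{align}
with $\alpha\in\R$ and $w\in\C$. Use $(A,\alpha,w)$ as coordinates on $\W$. The matrix $B^{2}$ corresponds to $(\alpha^{2}+|w|^{2},2\alpha w)$.

\begin{lemma}\label{accidentallemma}
The restriction of $\beta^{L}$ to $\W$ commutes with $w\mapsto\bar{w}$ and with all the rotations $w\mapsto e^{\sqrt{-1}t}w$.
\end{lemma}

\begin{proof}
Complex conjugation of $\V$ induces $w\mapsto\bar{w}$. Let $\zeta$ be a primitive $k$th root of unity. Multiplying both $\phi_{j,\pm}$ by a square root of $\zeta^{j}$ is an orthogonal transformation that preserves $\W$, fixes $A$ and $\alpha$, and multiplies $w$ by $\zeta^{\pm1}$. Hence a monomial $w^{i}\bar{w}^{j}$ can occur in the $A$ or $\alpha$ component of $\beta^{L}$ only if $i-j\equiv0$ modulo $k$, and in the $w$ component only if $i-j\equiv1$ modulo $k$. As $i+j\leq L+1=k-2$, these congruences are equalities.
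\end{proof}

\begin{lemma}\label{modulilemma}
Let $P\in\W$ have $w\neq0$. Then $P$ is fully interacting, and the circle obtained from $P$ by rotating $w$ meets each $O(N)$-orbit in a finite set.
\end{lemma}

\begin{proof}
The sites are irreducible and pairwise inequivalent modules for the identity component of $G_{0}$. They are permuted transitively by the complex linear transformations inducing \eqref{sub1} and \eqref{sub2}. In particular, $\Gamma$ acts irreducibly on $\V$, so $P(x,\cdot,\cdot,\cdot)=0$ implies $x=0$.

Suppose that $P$ splits along the orthogonal projection $X$. Then $X$ can be moved from any argument of $P$ to any other. If $Y$ is a second such projection, then
\begin{align*}
P(XYx,y,z,\cdot)=P(x,Xy,Yz,\cdot)=P(YXx,y,z,\cdot),
\end{align*}
so $XY=YX$. There are therefore only finitely many such projections, and the identity component of $\Gamma$ fixes each of them. Hence the image of $X$ is a sum of sites. By \eqref{Bform}, both sites $(j,\pm)$ are coupled to both sites $(j+1,\pm)$, so $X$ is $0$ or $\Id$.

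An orbit of $O(N)$ is a real algebraic set. If one contains infinitely many points of the circle, it contains the entire circle. In this case the nonzero tangent vector $P'\in\W$ to the circle at $P$ equals $\Omega\cdot P$ for some $\Omega\in\so(N)$. After averaging over $\Gamma$, it can be assumed that $\Omega$ commutes with $\Gamma$. Since it commutes with $O(n)^{\Lambda}$, $\Omega$ acts on each site as an imaginary scalar. By transitivity these scalars are equal, so $\Omega$ lies in the Lie algebra of $U(1)\subset\Gamma$. Then $\Omega\cdot P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circletheorem}]
By Lemma \ref{accidentallemma}, $\beta^{L}$ preserves the subspace $\W_{\R}\subset\W$ on which $w$ is real. By Lemma \ref{largenlemma}, $\tfrac{9}{2n}P_{A,B}\in\W_{\R}$ is idempotent if and only if
\begin{align}\label{limitequation}
\left(A^{2}-A,\ \alpha^{2}+w^{2}-\alpha,\ 2\alpha w-w\right)+\tfrac{9}{2n}R(A,\alpha,w)=0.
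\end{align}
This is an equation on the space $\mathcal{A}\times\R^{2}$, which does not depend on $n$. When $1/n$ is replaced by $0$, it has the solution $(0,\tfrac{1}{2},\tfrac{1}{2})$. The Jacobian there is the direct sum of $-\Id_{\mathcal{A}}$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so it is invertible. By the implicit function theorem, for $n\geq n_{0}(L)$, \eqref{limitequation} has a solution with $w\neq0$ and invertible Jacobian. Let $E\in\W_{\R}$ be the corresponding idempotent.

Fix such an $n$. The map
\begin{align*}
Q\mapsto\ep^{-2}\beta^{L}(\ep Q)=-Q+Q\ast Q+\sum_{\ell=2}^{L}\ep^{\ell-1}\beta_{\ell}(Q)
\end{align*}
of $\W_{\R}$ to itself is polynomial in $\ep$. At $\ep=0$ it vanishes at $E$ and has invertible differential there. By the implicit function theorem again, for small $\ep$ it has a zero $Q_{\ep}$ with $w\neq0$. By Lemma \ref{accidentallemma}, $\beta^{L}$ vanishes on the circle obtained from $\ep Q_{\ep}$ by rotating $w$. By Lemma \ref{modulilemma}, this circle has the stated properties.
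\end{proof}

\begin{thebibliography}{99}
\bibitem{Aharony}
A.~Aharony, \emph{Critical behavior of anisotropic cubic systems}, Phys. Rev. B \textbf{8} (1973), 4270--4273.

\bibitem{BLZ}
E.~Br\'ezin, J.~C. Le~Guillou, and J.~Zinn-Justin, \emph{Discussion of critical phenomena for general $n$-vector models}, Phys. Rev. B \textbf{10} (1974), 892--900.

\bibitem{Chai}
N.~Chai, S.~Chaudhuri, C.~Choi, Z.~Komargodski, E.~Rabinovici, and M.~Smolkin, \emph{Thermal order in conformal theories}, Phys. Rev. D \textbf{102} (2020), 065014.

\bibitem{Creutz}
M.~Creutz, \emph{End states, ladder compounds, and domain-wall fermions}, Phys. Rev. Lett. \textbf{83} (1999), 2636--2639.

\bibitem{FMT}
M.~Fickus, D.~G. Mixon, and J.~C. Tremain, \emph{Steiner equiangular tight frames}, Linear Algebra Appl. \textbf{436} (2012), 1014--1027.

\bibitem{FDF}
D.~G. Fon-Der-Flaass, \emph{New prolific constructions of strongly regular graphs}, Adv. Geom. \textbf{2} (2002), 301--306.

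\bibitem{FGS}
J.-F. Fortin, B.~Grinstein, and A.~Stergiou, \emph{Limit cycles and conformal invariance}, J. High Energy Phys. (2013), no.~1, 184.

\bibitem{Fox}
D.~J.~F. Fox, \emph{The commutative nonassociative algebra of metric curvature tensors}, Forum Math. Sigma \textbf{9} (2021), e79.

\bibitem{GS}
J.-M. Goethals and J.~J. Seidel, \emph{Strongly regular graphs derived from combinatorial designs}, Canad. J. Math. \textbf{22} (1970), 597--614.

\bibitem{HT}
M.~Hogervorst and C.~Toldo, \emph{General properties of multiscalar critical theories}, J. High Energy Phys. (2021), no.~4, 068.

\bibitem{Michel}
L.~Michel, \emph{Renormalization-group fixed points of general $n$-vector models}, Phys. Rev. B \textbf{29} (1984), 2777--2783.

\bibitem{OS}
H.~Osborn and A.~Stergiou, \emph{Heavy handed quest for fixed points in multiple coupling scalar theories in the $\varepsilon$ expansion}, J. High Energy Phys. (2021), no.~4, 128.

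\bibitem{RR}
J.~Rong and S.~Rychkov, \emph{Classifying irreducible fixed points of five scalar fields in perturbation theory}, SciPost Phys. \textbf{16} (2024), 040.

\bibitem{RS}
S.~Rychkov and A.~Stergiou, \emph{General properties of multiscalar RG flows in $d=4-\varepsilon$}, SciPost Phys. \textbf{6} (2019), 008.

\bibitem{Taylor}
D.~E. Taylor, \emph{Regular $2$-graphs}, Proc. London Math. Soc. (3) \textbf{35} (1977), 257--274.

\bibitem{Weinberg}
S.~Weinberg, \emph{Approximate symmetries and pseudo-Goldstone bosons}, Phys. Rev. Lett. \textbf{29} (1972), 1698--1701.

\bibitem{Wilson}
R.~M. Wilson, \emph{An existence theory for pairwise balanced designs, III: Proof of the existence conjectures}, J. Combin. Theory Ser. A \textbf{18} (1975), 71--79.

\bibitem{ZW}
R.~K.~P. Zia and D.~J. Wallace, \emph{Critical behaviour of the continuous $n$-component Potts model}, J. Phys. A \textbf{8} (1975), 1495--1507.
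\end{thebibliography}
\end{document}
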